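\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbf E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{A necessary and sufficient condition for pathwise uniqueness
of a distribution-function-valued SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Xiong's stochastic partial differential equation for the distribution function of a superprocess, with a noise coefficient that is merely Borel, locally bounded and zero at the origin. If the one-dimensional SDE with the same coefficient has weak solutions, then so does the SPDE, and pathwise uniqueness holds for the SPDE if and only if it holds for the SDE. This replaces the $1/2$-H\"older condition of Wang, Yang and Zhou by a necessary and sufficient one, and it covers discontinuous coefficients. As applications, we obtain well-posed martingale problems for interacting super-Brownian motions and Fleming--Viot processes with integrable rates.
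\end{abstract}

\section{Introduction}

Konno and Shiga \cite{KS88} and Reimers \cite{Rei89} showed that the density of one-dimensional super-Brownian motion satisfies
\begin{equation}\label{density}
\partial_tX_t(x)=\tfrac12\Delta X_t(x)+\sqrt{X_t(x)}\,\dot W_t(x),
\end{equation}
where $\dot W$ is a space-time white noise. Nonnegative solutions are unique in law, but Li and Sun \cite{LS26} have recently proved that they are not pathwise unique. For signed solutions and general H\"older coefficients, the threshold for pathwise uniqueness is the exponent $3/4$; see \cite{MP11,MMP14,LXY26}.

Xiong \cite{X13} discovered that pathwise uniqueness does hold for an equation satisfied by the distribution function. Related equations for measure-valued processes appear in \cite{DL12,HLY14,MX15,JXY23}. To state Xiong's equation, let $\pi$ be a $\sigma$-finite measure on a Polish space $E$ and let $W$ be a Gaussian white noise with intensity $ds\,\pi(du)$. Let $D(\R)$ be the set of distribution functions of finite measures on $\R$, with the topology of weak convergence. The equation is
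\begin{equation}\label{spde}
Y_t(x)=Y_0(x)+\frac12\int_0^t\Delta Y_s(x)\,ds+\int_0^t\!\!\int_EG(u,Y_s(x))\,W(ds,du).
\end{equation}
We regard $G(y)=G(\cdot,y)$ as a Borel map from $\R$ to $\HH=L^2(E,\pi)$, whose norm is written $|\cdot|$, and we abbreviate $\int_0^t\int_Eh_s(u)W(ds,du)$ to $\int_0^th_s\,dW_s$. A \emph{solution} of \eqref{spde} is a continuous adapted $D(\R)$-valued process such that
\[
\pair{Y_t}{f}=\pair{Y_0}{f}+\frac12\int_0^t\pair{Y_s}{f''}ds+\int_0^t\pair{G(Y_s)}{f}\,dW_s,\qquad f\in C_c^\infty(\R).
\]
Throughout the paper we assume that
\begin{equation}\label{standing}
G(y)=0\ \text{ for }y\le0,\qquad \sup_{y\le k}|G(y)|<\infty\ \text{ for all }k.
\end{equation}
Wang, Yang and Zhou \cite[Theorem 2.3]{WYZ}, localizing the conditions of \cite{X13}, proved that \eqref{spde} has a pathwise unique solution if in addition
\begin{equation}\label{holder}
|G(x)-G(y)|^2\le C_k|x-y|,\qquad x,y\in[0,k],\ k\ge1.
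\end{equation}
Their proof adapts the argument of Yamada and Watanabe \cite{YW71}. Later work on related equations with boundary conditions \cite{XY20,JXY23} also uses H\"older exponents of at least $1/2$. To our knowledge, no criterion that dispenses with a modulus of continuity has been available for \eqref{spde}.

We compare \eqref{spde} with the ordinary stochastic equation
\begin{equation}\label{sde}
\xi_t=\xi_0+\int_0^tG(\xi_s)\,dW_s .
\end{equation}
Either equation is called \emph{well-posed} if, for every deterministic initial value, it has a weak solution and pathwise uniqueness holds.

\emph{The main result}, Theorem \ref{main}, says the following. If \eqref{sde} has a weak solution from every point, as it does for every continuous $G$, then \eqref{spde} has a weak solution from every $Y_0\in D(\R)$, and
\[
\eqref{spde}\text{ is well-posed}\quad\Longleftrightarrow\quad\eqref{sde}\text{ is well-posed}.
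\]
In the well-posed case we also obtain a comparison theorem and a stability estimate whose constant does not depend on $G$. Thus every well-posedness criterion for \eqref{sde} transfers to \eqref{spde}, including those of Nakao \cite{N72} and Le Gall \cite{LG83} for discontinuous coefficients (Corollary \ref{criterion}). The theorem concerns distribution-function-valued solutions, as in \cite{WYZ}. We make no claim about non-monotone solutions.

\emph{The applications}, Theorems \ref{sbm} and \ref{fv}, concern the two interacting superprocesses of \cite{WYZ}. The boundedness assumptions on their branching and resampling rates are relaxed to integrability.

The proof does not estimate $G(Y)-G(\tilde Y)$ for two solutions $Y,\tilde Y$. Instead we follow a level of the mollified solution. Because $Y$ is monotone, this produces an approximate solution of \eqref{sde} which generates almost no local time against $Y$. Uniqueness for \eqref{sde} then gives an inequality of Kruzhkov type \cite{K70}, with solutions of \eqref{sde} in place of constants. Two solutions of \eqref{spde} are compared by doubling variables and keeping the parabolic dissipation, an idea due to Carrillo \cite{C99}. Existence rests on an occupation estimate proved by a contact argument of Aleksandrov type (compare \cite{Kr80}). Limits are identified in the manner of Gy\"ongy and Krylov \cite{GK96}.

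Section 2 contains the main theorem. Sections 3 and 4 treat the two applications.

\medskip
\noindent\textbf{Notations.} We write $\pair fg=\int fg\,dx$ and $\EE_t=\EE[\,\cdot\,|\mathscr F_t]$. The heat semigroup generated by $\Delta/2$ is $P_t$, with kernel $p_t$. Fix an even smooth probability density $k$ with compact support, and put $k_\delta=\delta^{-1}k(\cdot/\delta)$ and $f^\delta=k_\delta*f$. Set
\[
a=|G|^2,\quad Z=\{a=0\},\quad I=\{y:1/a\text{ is not integrable in any neighbourhood of }y\},
\]
and let $O$ be the open set $\R\setminus I$. Let $\beta(x)=(1+e^{-x})^{-1}$ and $\psi=\beta'=\beta(1-\beta)$, so that $\int\psi=1$ and $|\psi'|,|\psi''|\le\psi$. For $Y\in D(\R)$, let $\nu$ be the image of $\psi(x)dx$ under $Y$, and for $c\ge0$ put
\[
Q(c)=\inf\{x:Y(x)>c\},\qquad R(c)=\nu([0,c])=\beta(Q(c)),
\]
with $\inf\emptyset=\infty$. These objects inherit the indices of $Y$. The formula
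\[
\mathsf d(Y^1,Y^2)^2=\int_0^\infty|R^1(c)-R^2(c)|^2dc
\]
defines a metric on $D(\R)$. Constants $C$ may change from line to line.

\section{Existence and pathwise uniqueness for the SPDE}

We use three known facts.

\begin{itemize}
\item[(A)] Equation \eqref{sde} has a weak solution from every point if and only if $I\subset Z$. It has, from every point, a weak solution that is unique in law if and only if $I=Z$. Every solution is absorbed on reaching $I$. This is the Engelbert--Schmidt theory \cite{ES85}, \cite[Section 5.5.A]{KaS}, stated there for $d\xi=\sqrt{a(\xi)}\,dB$, whose solutions have the same laws.

\item[(B)] For \eqref{spde} or \eqref{sde} with a given initial law, weak existence and pathwise uniqueness imply uniqueness in law, and the solution is then an adapted functional of the initial value and $W$ \cite{YW71,Ku14}. Conversely, for \eqref{sde} with a deterministic initial value, uniqueness in law and the existence of a solution adapted to $W$ imply pathwise uniqueness \cite{Ch02,Reh}.

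\item[(C)] For a continuous martingale $M$ and a Borel function $u\ge0$, the occupation formula and Tanaka's formula give
\[
\EE\int_0^Tu(M_t)\,d\langle M\rangle_t\le \EE|M_T-M_0|\int u(y)\,dy .
\]
\end{itemize}

Until Theorem \ref{main} we assume that
\begin{equation}\label{bounded}
I\subset Z,\qquad G=0\text{ outside }(0,K),
\end{equation}
and we consider only solutions with values in $D_K=\{Y\in D(\R):Y(\infty)\le K\}$. Initial values may be random. Put $A=\sup|G|$, which we may assume positive.

The measure $\mm(dy)=1_O(y)\,dy/a(y)$ is a Radon measure on $O$, and $G\in L^2(\mm)$. Write $\|\cdot\|_\mm$ for the norm of $L^2(\mm)$. By separability there is a countable set $\cL\ni0$ of Lipschitz maps $\Gamma:\R\to\HH$, bounded by $A$ and compactly supported in $O$, with the following property:
\begin{equation}\label{dense}
\begin{gathered}
\text{for each finite measure $\mu$ on $\R$, the $L^2(\mm+\mu)$-closure of $\cL$ contains}\\
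\text{every Borel map in $L^2(\mm)$ that is bounded by $A$ and vanishes on $I$.}
\end{gathered}
\end{equation}
In particular this closure contains $G$.

\begin{lemma}\label{linear}
Let $Y$ be a solution and $h_t(x)=G(Y_t(x))$. Then $Y$ is jointly continuous on $(0,\infty)\times\R$ and
\begin{equation}\label{mild}
Y_t(x)=P_{t-s}Y_s(x)+\int_s^tP_{t-r}h_r(x)\,dW_r,\qquad 0\le s<t.
\end{equation}
For almost every $(t,\omega)$, the function $Y_t$ is absolutely continuous. Its derivative $X_t$ satisfies $\EE\int_0^T\pair{X_t^2}{\psi}dt<\infty$.
\end{lemma}

\begin{proof}
Since $Y$ and $h$ are bounded, the equation extends to Schwartz test functions, and \eqref{mild} follows in the usual way for almost every $x$. We have
\[
\|p_s(x-\cdot)-p_s(x'-\cdot)\|_1\le C(1\wedge|x-x'|s^{-1/2}),\qquad \|p_{s+\tau}-p_s\|_1\le C(1\wedge\tau/s).
\]
Hence the $q$th moments of the increments of the stochastic convolution are at most $C(|x-x'|+|t-t'|)^{q/2}$. Kolmogorov's criterion gives a continuous version of the right side of \eqref{mild}, which agrees with $Y$ because $Y$ has continuous paths in $D(\R)$. Finally, It\^o's formula for $\pair{(Y_t^\delta)^2}{\psi}$ gives
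\[
\EE\int_0^T\pair{|\partial_xY^\delta_t|^2}{\psi}dt\le K^2+T(K^2/2+A^2),
\]
and we let $\delta\to0$.
\end{proof}

The next lemma is the form in which we use uniqueness for \eqref{sde}.

\begin{lemma}\label{stable}
Suppose that \eqref{sde} is well-posed, and let $\xi$ be a solution with $\xi_0\in[0,K]$. Let
\[
\zeta^n_t=\xi_0+\int_0^tH^n_s\,dW_s+N^n_t,
\]
where $|H^n|\le A$ and $N^n$ is a continuous martingale with $N_0^n=0$ and $d\langle N^n\rangle_t\le dt/n$. Suppose that, for some constant $C$,
\begin{equation}\label{approx}
\limsup_n\EE\int_0^T|H^n_t-\Gamma(\zeta^n_t)|^2dt\le C\|G-\Gamma\|_\mm^2,\qquad\Gamma\in\cL .
\end{equation}
Then $\EE\sup_{t\le T}|\zeta_t^n-\xi_t|^2\to0$.
\end{lemma}

\begin{proof}
Regard $W$ as a sequence of independent Brownian motions. The laws of $(\zeta^n,\xi,W)$ are tight. Let $(\hat\zeta,\hat\xi,\hat W)$ be a limit point. Then $\hat W$ is a white noise for the filtration generated by the triple, and $\hat\xi$ solves \eqref{sde}.

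For $\Gamma\in\cL$, the integrals $\int\Gamma(\zeta^n)dW$ converge in law jointly with the triple, as approximation by Riemann sums shows. Doob's inequality and \eqref{approx} therefore give
\[
\EE\sup_{t\le T}\Big|\hat\zeta_t-\hat\xi_0-\int_0^t\Gamma(\hat\zeta_s)d\hat W_s\Big|^2\le4C\|G-\Gamma\|^2_\mm .
\]
Let $\mu=\EE\int_0^T\delta_{\hat\zeta_t}dt$, and let $\Gamma\to G$ in $L^2(\mm+\mu)$, which is possible by \eqref{dense}. It follows that $\hat\zeta$ solves \eqref{sde}, so $\hat\zeta=\hat\xi$ by pathwise uniqueness. Thus $\zeta^n-\xi\to0$ uniformly in probability. Bounded fourth moments give convergence in $L^2$.
\end{proof}

We now compare a solution of \eqref{spde} with a solution of \eqref{sde}.

\begin{proposition}\label{key}
Suppose that \eqref{sde} is well-posed. Let $Y$ solve \eqref{spde}, and let $\xi$ solve \eqref{sde} from time $s$ on, with the same noise and with $\xi_s\in[0,K]$. If $f\in C^2(\R)$ is nonnegative and $f,f',f''$ are integrable, then for $t>s$,
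\begin{equation}\label{entropy}
\EE_s\Big[\pair{|Y_s-\xi_s|}{f}-\pair{|Y_t-\xi_t|}{f}+\frac12\int_s^t\pair{|Y_r-\xi_r|}{f''}dr\Big]\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We may take $s=0$ and $t=T$. By a cutoff, we may also assume that $f$ is supported in $[-L,L]$. By (A) and (B) we have $Z=I$, so $a>0$ everywhere on $O$.

\step1 We construct an approximation of $\xi$. Fix $\delta,\eta\in(0,1]$ and put $y_t(x)=Y_t^\delta(x)+\delta x$. Then
\[
dy_t(x)=\tfrac12y_t''(x)\,dt+h_t^\delta(x)\,dW_t .
\]
Since $Y_t$ is nondecreasing, $y_t'\ge\delta$. Hence $y_t$ has a Lipschitz inverse $z_t:\R\to\R$. Choose a Lipschitz function $\chi$ with $1_{[-L,L]}\le\chi\le1_{[-L-1,L+1]}$. Writing $z=z_t(c)$, define $H_t(c)$ and $S_t(c)>0$ by
\begin{align*}
H_t(c)&=\chi(z)h_t^\delta(z)+(1-\chi(z))G^\delta(c),\\
S_t(c)^2&=\eta\big[\chi(z)(y_t'(z)\wedge1)+1-\chi(z)\big].
\end{align*}
These coefficients are progressively measurable. They are bounded and Lipschitz in $c$, uniformly in $(t,\omega)$.

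On a product extension carrying two independent Brownian motions $B$ and $B'$, let $\zeta=\zeta^{\delta,\eta}$ solve
\[
d\zeta_t=H_t(\zeta_t)\,dW_t+S_t(\zeta_t)\,dB_t,\qquad\zeta_0=\xi_0 .
\]
Put $v_t(x)=y_t(x)-\zeta_t$ and $\phi_\ep=k_\ep*|\cdot|$. By It\^o's formula and integration by parts, the drift of $\pair{\phi_\ep(v_t)}{f}$ is
\[
\frac12\pair{\phi_\ep(v_t)}{f''}+\int f(x)k_\ep(v_t(x))\Big[|h_t^\delta(x)-H_t(\zeta_t)|^2+S_t(\zeta_t)^2-y_t'(x)^2\Big]dx .
\]
As $\ep\to0$, the integral converges boundedly to
\[
\frac{f(z)}{y_t'(z)}\Big[|h^\delta_t(z)-H_t(\zeta_t)|^2+S_t(\zeta_t)^2-y_t'(z)^2\Big],\qquad z=z_t(\zeta_t).
\]
If $f(z)>0$, then $\chi(z)=1$, so $H_t(\zeta_t)=h_t^\delta(z)$ and $S_t(\zeta_t)^2\le\eta y_t'(z)$. The limit is therefore at most $\eta\|f\|_\infty$. Consequently
\begin{equation}\label{entropy2}
\EE_0\Big[\pair{|v_0|}{f}-\pair{|v_T|}{f}+\frac12\int_0^T\pair{|v_r|}{f''}dr\Big]\ge-\eta T\|f\|_\infty .
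\end{equation}

\step2 Let $w_t(c)\ge0$ be any measurable random field on the original probability space. We claim that
\begin{equation}\label{L2}
\EE\int_0^Tw_t(\zeta_t)S_t(\zeta_t)\,dt\le C\Big(\EE\int_0^T\!\!\int w_t(c)^2\,dc\,dt\Big)^{1/2},
\end{equation}
where $C$ depends only on $A$ and $T$.

Define $\zeta'$ like $\zeta$, with $B'$ in place of $B$. Given the original $\sigma$-field, $\zeta_t$ and $\zeta'_t$ are independent with a common law $\rho_t$. Moreover
\[
d\langle\zeta-\zeta'\rangle_t\ge2S_t(\zeta_t)S_t(\zeta_t')\,dt .
\]
Applying (C) with $u=k_\ep*k_\ep$ gives
\[
2\,\EE\int_0^T\|k_\ep*(S_t\rho_t)\|_{L^2}^2\,dt\le\EE|\zeta_T-\zeta_T'|\le C.
\]
Letting $\ep\to0$, we find that the measure $S_t\rho_t$ has a density for almost every $(t,\omega)$, and that $\EE\int_0^T\|S_t\rho_t\|^2_{L^2}dt\le C$. Now \eqref{L2} follows from the Cauchy--Schwarz inequality.

\step3 Let $\Gamma\in\cL$. With $z=z_t(c)$,
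\[
|H_t(c)-\Gamma(c)|\le\chi(z)|h_t^\delta(z)-\Gamma(y_t(z))|+(1-\chi(z))|G^\delta(c)-\Gamma(c)| .
\]
Apply \eqref{L2} to each term divided by $S_t(c)$. For the first term use $S_t(c)^2\ge\eta(y_t'(z)\wedge1)$ and substitute $c=y_t(x)$. For the second use $S_t(c)\ge\sqrt\eta\,(1-\chi(z))$. This bounds $\EE\int_0^T|H_t(\zeta_t)-\Gamma(\zeta_t)|dt$ by
\[
\frac C{\sqrt\eta}\Big(\EE\int_0^T\!\!\int_{-L-1}^{L+1}|h_t^\delta-\Gamma(y_t)|^2(1\vee y_t')\,dx\,dt+\int|G^\delta-\Gamma|^2dc\Big)^{1/2}.
\]
As $\delta\to0$, we have $h^\delta\to h$ and $y\to Y$ almost everywhere. By Lemma \ref{linear}, $y'\to X$ in $L^1$ on the domain of integration. Define the finite measure
\[
\bar\mu(U)=\int_0^K1_U\,dc+\EE\int_0^T\!\!\int_{-L-1}^{L+1}1_U(Y_t(x))(1\vee X_t(x))\,dx\,dt .
\]
Since $|H-\Gamma|\le2A$, we obtain
\begin{equation}\label{first}
\limsup_{\delta\to0}\EE\int_0^T|H_t(\zeta_t)-\Gamma(\zeta_t)|^2dt\le\frac C{\sqrt\eta}\,\|G-\Gamma\|_{L^2(\bar\mu)} .
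\end{equation}

\step4 We remove the dependence on $\eta$. Fix $\eta$. Every sequence $\delta\to0$ has a subsequence along which $\EE\int_0^T\delta_{\zeta_t}dt$ converges weakly to a finite measure $\mu$. Choose $\Gamma_j\in\cL$ converging to $G$ in $L^2(\bar\mu+\mu)$. By \eqref{first}, we may replace $H_t(\zeta_t)$ by $\Gamma_j(\zeta_t)$, pass to the limit in $\delta$, and then let $j\to\infty$. For bounded continuous $u\ge0$ and $\Gamma\in\cL$, this yields
\begin{equation}\label{second}
\EE\int_0^Tu(\zeta_t)|H_t(\zeta_t)-\Gamma(\zeta_t)|^2dt\longrightarrow\int u\,|G-\Gamma|^2d\mu .
\end{equation}
Take $\Gamma=0$. Since $|H_t(\zeta_t)|^2dt\le d\langle\zeta\rangle_t$, fact (C) gives $\int ua\,d\mu\le C\int u\,dy$, where $C$ depends only on $A$ and $T$. Hence $\mu\le C\mm$ on $O$. Now take $u=1$ in \eqref{second}. Since $G-\Gamma$ vanishes off $O$,
\[
\limsup_{\delta\to0}\EE\int_0^T|H_t(\zeta_t)-\Gamma(\zeta_t)|^2dt\le C\|G-\Gamma\|_\mm^2 ,
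\]
and this constant does not depend on $\eta$.

Since $\cL$ is countable, we can choose $\delta_n\to0$ so that $\zeta^n=\zeta^{\delta_n,1/n}$ satisfies \eqref{approx}. By Lemma \ref{stable}, $\zeta^n\to\xi$. Passing to the limit in \eqref{entropy2} proves \eqref{entropy}.
\end{proof}

\begin{proposition}\label{contraction}
Suppose that \eqref{sde} is well-posed. Any two solutions $Y^1,Y^2$ of \eqref{spde} driven by the same noise satisfy
\[
\EE\,\mathsf d(Y^1_t,Y^2_t)^2\le e^{2t}\,\EE\,\mathsf d(Y^1_0,Y^2_0)^2 .
\]
\end{proposition}

\begin{proof}
Let $\xi^{t,c}_r$, $r\ge t$, be a jointly measurable version of the solution of \eqref{sde} started from $c\in[0,K]$ at time $t$. Two solutions coalesce when they meet, and they are martingales. Hence
\begin{equation}\label{isometry}
\EE_t|\xi^{t,c}_r-\xi^{t,c'}_r|=|c-c'| .
\end{equation}
For a solution $Y$, let $\tau\,\mathscr D_\tau(t,c;f)$ denote the left side of \eqref{entropy} for the interval $[t,t+\tau]$ and the process $\xi^{t,c}$. We use jointly measurable versions of all conditional expectations. By \eqref{isometry} and separability, we can arrange that $\mathscr D_\tau(t,c;f)$ is continuous in $c$, linear in $f$, and nonnegative simultaneously for all $c$ and all $f$ as in Proposition \ref{key}.

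\step1 Put $\kappa_\tau(c)=\tau^{-1}\EE\int_0^\tau|G(\xi_r^{0,c})-G(c)|^2dr$. We show that
\begin{equation}\label{kappa}
\int_0^K\kappa_\tau(c)\,dc\to0\qquad(\tau\to0).
\end{equation}
The process $\xi^{0,c}$ is a time-changed Brownian motion whose clock runs at rate at most $A^2$. Its expected local time at level $y$ up to time $\tau$ is thus at most $\EE|c-y+B_{A^2\tau}|-|c-y|$. The integral of this bound over $c\in\R$ is $A^2\tau$. For $w\ge0$ vanishing off $O$, the occupation formula gives
\[
\frac1\tau\int_0^K\EE\int_0^\tau w(\xi_r^{0,c})\,dr\,dc\le A^2\int w\,d\mm .
\]
Also $dy\le A^2\,\mm(dy)$ on $O$. Comparing $G$ with a Lipschitz map $\Gamma\in\cL$, we get $\limsup\int_0^K\kappa_\tau dc\le6A^2\|G-\Gamma\|^2_\mm$. This proves \eqref{kappa}.

\step2 When $Y_t$ is absolutely continuous, it maps $X_t(x)dx$ to Lebesgue measure on $(0,Y_t(\infty))$. So $g_t(c):=X_t(Q_t(c))$ lies in $(0,\infty)$ for almost every $c$ in this interval. Put $g_t(c)=1$ for $c\ge Y_t(\infty)$, where $\psi(Q_t(c))=0$. Restricting $\psi(x)dx$ to $\{X_t>0\}$ shows that
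\begin{equation}\label{ac}
\nu_t(dc)\ge\frac{\psi(Q_t(c))}{g_t(c)}\,dc .
\end{equation}
We claim that every sequence $\tau\to0$ has a subsequence along which
\begin{equation}\label{dissipation}
\liminf\mathscr D_\tau(t,c;\psi)\ge\psi(Q_t(c))\,g_t(c)\qquad\text{for a.e. }(t,c,\omega),\ t\le T.
\end{equation}

Take $\theta\in C_c^2(-1,1)$ with $0\le\theta\le1=\theta(0)$. For $z\in\R$ put $c=Y_t(z)$ and $f_\tau(x)=\theta((x-z)/\sqrt\tau)$. Since $\psi\ge e^{-\sqrt\tau}\psi(z)f_\tau$, positivity gives
\[
\mathscr D_\tau(t,c;\psi)\ge e^{-\sqrt\tau}\psi(z)\,\mathscr D_\tau(t,c;f_\tau).
\]
For $s\in[0,1]$ and $|x|\le1$, set
\[
v_s(x)=\tau^{-1/2}\big[Y_{t+\tau s}(z+\sqrt\tau x)-\xi^{t,c}_{t+\tau s}\big].
\]
By scaling,
\begin{equation}\label{scaled}
\mathscr D_\tau(t,c;f_\tau)=\EE_t\Big[\pair{|v_0|}{\theta}-\pair{|v_1|}{\theta}+\frac12\int_0^1\pair{|v_s|}{\theta''}ds\Big].
\end{equation}
If $v_s(x)$ is replaced by $xX_t(z)$, the right side equals $X_t(z)$. By \eqref{mild} and the identity $h_t(z)=G(c)$, we have $v_s(x)-xX_t(z)=J_1+J_2-J_3$, where
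\begin{align*}
J_1&=\tau^{-1/2}\big[P_{\tau s}Y_t(z+\sqrt\tau x)-Y_t(z)\big]-xX_t(z),\\
J_2&=\tau^{-1/2}\int_t^{t+\tau s}\big[P_{t+\tau s-r}h_r(z+\sqrt\tau x)-h_t(z)\big]dW_r,\\
J_3&=\tau^{-1/2}\int_t^{t+\tau s}\big[G(\xi_r^{t,c})-G(c)\big]dW_r .
\end{align*}
Let $\Pi$ be the measure $dt\,\psi(z)dz\,d\mathbf P$ on $[0,T]\times\R\times\Omega$. We treat the three terms in turn.
\begin{itemize}
\item If $Y_t$ is differentiable at $z$, then $J_1\to0$ uniformly in $(s,x)$, because $Y_t$ is bounded.
\item By It\^o's isometry, Jensen's inequality and continuity of translations of the bounded field $h$ in $L^2(\Pi)$, we have $\sup_{s,x}\int\EE_t|J_2|^2d\Pi\to0$.
\item We have $\EE_t|J_3|^2\le\kappa_\tau(Y_t(z))$. By \eqref{kappa}, along a subsequence $\kappa_\tau\to0$ outside a Lebesgue null set. For almost every $z$ with $X_t(z)>0$, the value $Y_t(z)$ lies outside that set.
\end{itemize}
Thus, along a further subsequence, \eqref{scaled} converges to $X_t(z)$ at $\Pi$-almost every point where $X_t(z)>0$. Changing variables from $z$ to $c$ gives \eqref{dissipation} for $c<Y_t(\infty)$. For larger $c$ it follows from positivity.

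\step3 For finite measures on $[0,K]$, put $\cE(\mu,\rho)=\iint|y-y'|\mu(dy)\rho(dy')$. If $\mu$ and $\rho$ have equal mass, then
\begin{equation}\label{energy}
2\cE(\mu,\rho)-\cE(\mu,\mu)-\cE(\rho,\rho)=2\int_0^K\big(\mu([0,c])-\rho([0,c])\big)^2dc\ge0 .
\end{equation}
Let $\mu_t=\nu_t^1+\nu_t^2$ and $e(t)=\EE\,\cE(\mu_t,\mu_t)$. The function $e$ is continuous. Let $\rho$ be the image of $\mu_t$ under $c\mapsto\xi_{t+\tau}^{t,c}$. By \eqref{isometry}, $\EE\,\cE(\rho,\rho)=e(t)$. So \eqref{energy} gives
\[
e(t+\tau)+e(t)\le2\,\EE\,\cE(\mu_{t+\tau},\rho)=2\sum_{i=1}^2\EE\int\pair{|Y^i_{t+\tau}-\xi^{t,c}_{t+\tau}|}{\psi}\,\mu_t(dc).
\]
By the definition of $\mathscr D^i_\tau$ and continuity of paths, uniformly in $t\le T$,
\[
\frac{e(t+\tau)-e(t)}\tau\le\sum_{i=1}^2\EE\int\Big[\pair{|Y_t^i-c|}{\psi''}-2\mathscr D^i_\tau(t,c;\psi)\Big]\mu_t(dc)+o(1).
\]
Integrate over $t\in[0,T]$, and let $\tau\to0$ along a sequence for which \eqref{dissipation} holds for both solutions. Since $\mathscr D^i_\tau\ge0$, we may apply \eqref{ac} and then Fatou's lemma.

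Write $\psi_i=\psi(Q^i_t(c))$ and $b_i=\psi'(Q_t^i(c))$. The limit of the dissipation terms is controlled by
\[
\sum_{i,j}\psi_i\psi_j\,\frac{g^i}{g^j}\ge(\psi_1+\psi_2)^2 .
\]
For the remaining terms, use
\[
|Y^i(x)-Y^j(x')|=\int_0^K\big|1_{\{x>Q^i(c)\}}-1_{\{x'>Q^j(c)\}}\big|\,dc,
\]
which gives $\int\pair{|Y^i-c|}{\psi''}\nu^j(dc)=\int_0^Kb_i(1-2R^j)\,dc$. We conclude that
\begin{equation}\label{cross}
e(T)-e(0)\le2\,\EE\int_0^T\!\!\int_0^K\Big[(b_1+b_2)(1-R^1-R^2)-(\psi_1+\psi_2)^2\Big]dc\,dt .
\end{equation}

\step4 By monotonicity, the self-energy of each solution is a linear functional of it:
\[
\cE(\nu^i,\nu^i)=2\int_0^KR^i(1-R^i)\,dc=2\int_0^K\psi(Q^i)\,dc=-2\pair{Y^i}{\psi'} .
\]
By \eqref{spde} and the identity $\psi''=\psi'(1-2\beta)-2\psi^2$,
\begin{equation}\label{self}
\frac d{dt}\EE\,\cE(\nu^i_t,\nu^i_t)=\EE\int_0^K\big[b_i(1-2R^i)-2\psi_i^2\big]dc .
\end{equation}
By \eqref{energy},
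\[
\mathsf d(Y^1,Y^2)^2=\tfrac12\cE(\mu,\mu)-\cE(\nu^1,\nu^1)-\cE(\nu^2,\nu^2).
\]
Combining \eqref{cross} and \eqref{self}, the increment of $\EE\,\mathsf d(Y_t^1,Y_t^2)^2$ over $[0,T]$ is at most
\[
\EE\int_0^T\!\!\int_0^K\big[(b_1-b_2)(R^1-R^2)+(\psi_1-\psi_2)^2\big]dc\,dt .
\]
Here $\psi_i=R^i(1-R^i)$ and $b_i=R^i(1-R^i)(1-2R^i)$. Both are $1$-Lipschitz functions of $R^i\in[0,1]$, so the integrand is at most $2(R^1-R^2)^2$. Gronwall's lemma completes the proof.
\end{proof}

We turn to existence. The following estimate prevents approximate solutions from accumulating on sets of small $\mm$-measure.

\begin{lemma}\label{occupation}
Suppose that $G$ is Lipschitz and $a>0$ on $(0,K)$. Let $Y$ be a solution, and let $w:\R\to[0,1]$ be continuous with compact support in $(0,K)$. Then
\[
\EE\int_0^T\pair{w(Y_t)}{\psi}dt\le C\Big(\int\frac wa\,dy\Big)^{1/2},
\]
where $C$ depends only on $K$ and $T$.
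\end{lemma}

\begin{proof}
We may assume that $\ep:=\int w/a\,dy$ lies in $(0,1]$. Put $\lambda=\sqrt\ep$, and define $\phi$ by $\phi''=w/a$ and $\phi(0)=\phi'(0)=0$. Let $F_t(c)=\pair{|Y_t-c|}{\psi}$. For $r\in(0,1)$ set
\[
\Psi_t(r)=\max_{c\in[0,K]}\big\{\phi(c)+\lambda[(2r-1)c-F_t(c)]\big\},
\]
and let $c_t(r)$ be the smallest maximizer. Note that $|\Psi_t(r)|\le3K\lambda$.

\step1 Let $\xi$ solve \eqref{sde} from $c_t(r)$ at time $t$. Use $\xi_{t+\tau}$ as a competitor in the definition of $\Psi_{t+\tau}(r)$. By It\^o's formula and Proposition \ref{key},
\[
\EE\Psi_{t+\tau}(r)-\EE\Psi_t(r)\ge\frac12\EE\int_t^{t+\tau}w(\xi_s)ds-\frac12\lambda K\tau .
\]
Divide by $\tau$, integrate over $t\in[0,T]$, and let $\tau\to0$. This gives
\begin{equation}\label{contact}
\EE\int_0^Tw(c_t(r))\,dt\le(12+T)K\lambda .
\end{equation}

\step2 Fix $(t,\omega)$, and put $\tilde r=r+\phi'(c_t(r))/(2\lambda)$. Then $r\le\tilde r\le r+\lambda/2$. The one-sided derivatives of $F_t$ are $2R_t(c-)-1$ and $2R_t(c)-1$. For $r<1-\lambda/2$, the first-order conditions at the maximizer therefore give
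\[
R_t(c_t(r)-)\le\tilde r\le R_t(c_t(r)).
\]
This also holds at the endpoints, since $R_t(0-)=0$ and $R_t(K)=1$. Thus $c_t(r)$ is an $\tilde r$-quantile of $\nu_t$.

Both $c_t$ and $\phi'$ are nondecreasing, so the map $r\mapsto\tilde r$ does not decrease distances. It therefore sends Lebesgue measure to a measure dominated by Lebesgue measure. Quantiles are unique for all but countably many $\tilde r$, and so
\[
\int_0^{1-\lambda/2}(1-w)(c_t(r))\,dr\le\int(1-w)\,d\nu_t .
\]
Hence $\pair{w(Y_t)}{\psi}\le\int_0^1w(c_t(r))dr+\lambda/2$. Combining this with \eqref{contact} proves the lemma.
\end{proof}

\begin{proposition}\label{existence}
Under \eqref{bounded}, for every initial law on $D_K$, equation \eqref{spde} has a $D_K$-valued weak solution whose total mass $Y_t(\infty)$ solves \eqref{sde}. If $Y_0(\infty)=c\in O$, the total mass of this solution is not almost surely constant. For two ordered initial values, the two solutions can be constructed with the same noise so that they remain ordered.
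\end{proposition}

\begin{proof}
\textbf{Step 1.} Choose $\Gamma_n\in\cL$ with $\|\Gamma_n-G\|_{L^2(dy)}\le n^{-5}$. Put $q(y)=y^+(K-y)^+$ and $a_n=|\Gamma_n|^2+n^{-2}q^2$. We claim that
\begin{equation}\label{an}
\limsup_n\int_0^K\frac{|\Gamma_n-\Gamma|^2}{a_n}\,dy\le\|G-\Gamma\|^2_\mm,\qquad\Gamma\in\cL .
\end{equation}
On $I$ the integrand vanishes. On $O\setminus\operatorname{supp}\Gamma$ it is at most $1$, which equals $|G-\Gamma|^2/a$ almost everywhere there. On $\operatorname{supp}\Gamma$ the function $q$ is bounded below, so the integrand is a $Cn^4$-Lipschitz function of $\Gamma_n(y)$. Replacing $\Gamma_n$ by $G$ on that set changes the integral by $O(1/n)$. This proves \eqref{an}.

Add an independent Brownian motion to the noise, and let $Y^n$ solve \eqref{spde} with the Lipschitz coefficient $(\Gamma_n,q/n)\in\HH\oplus\R$. By \cite[Theorem 2.3 and Proposition 2.1]{WYZ}, this solution exists and preserves the order of initial values. Letting $x\to\infty$ in the mild equation shows that $\zeta^n=Y^n(\infty)$ solves the corresponding SDE. In particular $\zeta^n\le K$.

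Apply Lemma \ref{occupation} to $Y^n$ with $w=|\Gamma_n-\Gamma|^2/(4A^2)$, and apply (C) to $\zeta^n$. Together with \eqref{an}, this gives for $\Gamma\in\cL$
\begin{equation}\label{close}
\begin{aligned}
\limsup_n\EE\int_0^T\pair{|\Gamma_n-\Gamma|^2(Y^n_t)}{\psi}dt&\le C\|G-\Gamma\|_\mm,\\
\limsup_n\EE\int_0^T|\Gamma_n-\Gamma|^2(\zeta^n_t)\,dt&\le K\|G-\Gamma\|^2_\mm .
\end{aligned}
\end{equation}

\step2 The nondecreasing functions from $\R$ to $[0,K]$ form a compact subset of $L^1(\psi\,dx)$. The processes $\pair{Y^n}{f}$, $f\in C_c^\infty(\R)$, and $\zeta^n$ are tight, since their coefficients are uniformly bounded. So a subsequence of $(Y^n,\zeta^n,W)$ converges in law to some $(Y,\zeta,W)$. The paths of $Y$ are continuous in $L^1(\psi\,dx)$, and $0\le Y_t\le\zeta_t\le K$.

We identify the limit as in Lemma \ref{stable}. By \eqref{close}, for $f\in C_c^\infty(\R)$ and $\Gamma\in\cL$,
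\[
\EE\sup_{t\le T}\Big|\pair{Y_t-Y_0}{f}-\frac12\int_0^t\pair{Y_s}{f''}ds-\int_0^t\pair{\Gamma(Y_s)}{f}dW_s\Big|^2\le C_f\|G-\Gamma\|_\mm ,
\]
and a similar bound holds for $\zeta$. Let $\Gamma\to G$ in $L^2(\mm+\mu)$, where $\mu=\EE\int_0^T(\nu_t+\delta_{\zeta_t})dt$. It follows that $Y$ satisfies the weak form of \eqref{spde} and that $\zeta$ solves \eqref{sde}.

If $c\in O$, this last argument applies equally after $G(c)$ is changed to any vector of norm $A$. Hence $\zeta$ also solves the modified SDE and cannot be identically equal to $c$. For two ordered initial values, we take the limit of the pair.

\step3 It remains to check the limits at $\pm\infty$. Let $\psi_L=\psi(\cdot-L)$. Since $\psi_L''\le\psi_L$, the processes
\[
e^{-t/2}\pair{Y_t}{\psi_L}\qquad\text{and}\qquad e^{-t/2}\pair{\zeta_t-Y_t}{\psi_L}
\]
are nonnegative supermartingales. They dominate $e^{-t/2}Y_t(-\infty)$ and $e^{-t/2}(\zeta_t-Y_t(\infty))$, respectively. Their initial means tend to zero as $L\to-\infty$ and $L\to\infty$, respectively. By the maximal inequality, almost surely $Y_t(-\infty)=0$ and $Y_t(\infty)=\zeta_t$ for all $t$. So the right-continuous version of $Y$ has continuous paths in $D_K$.
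\end{proof}

We now drop \eqref{bounded} and prove the main theorem.

\begin{theorem}\label{main}
Assume \eqref{standing}, and suppose that \eqref{sde} has a weak solution from every point, that is, $I\subset Z$.
\begin{itemize}
\item[(i)] For every $Y_0\in D(\R)$, equation \eqref{spde} has a weak solution that is jointly continuous on $(0,\infty)\times\R$ and whose total mass solves \eqref{sde}.
\item[(ii)] Pathwise uniqueness holds for \eqref{spde} from every $Y_0\in D(\R)$ if and only if it holds for \eqref{sde} from every $\xi_0\ge0$.
\item[(iii)] In that case the solutions are strong. Two solutions driven by the same noise satisfy
\[
\EE\,\mathsf d(Y^1_t,Y^2_t)^2\le e^{2t}\,\mathsf d(Y^1_0,Y^2_0)^2,
\]
and $Y_0^1\le Y^2_0$ implies that almost surely $Y^1_t\le Y^2_t$ for all $t$.
\end{itemize}
\end{theorem}

\begin{proof}
For $K>0$, the coefficient $G_K=G1_{(0,K)}$ satisfies \eqref{bounded}. For a process $Y$, let $T_K=\inf\{t:Y_t(\infty)\ge K\}$. Before $T_K$, the equations with coefficients $G$ and $G_K$ coincide.

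\step1 Take $K>Y_0(\infty)$, and run the solution of Proposition \ref{existence} for $G_K$ until $T_K$. Continue from its terminal value with a solution for $G_{K+1}$ until $T_{K+1}$, and so on. The total mass is a nonnegative local martingale, so $\mathbf P\{T_K<\infty\}\le Y_0(\infty)/K$, and there is no explosion. Together with Lemma \ref{linear}, this proves (i).

\step2 Suppose that \eqref{sde} is pathwise unique. Then the SDE with coefficient $G_K$ is well-posed, since its solutions from $[0,K]$ are those of \eqref{sde} stopped at $K$. By Propositions \ref{contraction} and \ref{existence} and fact (B), the SPDE with coefficient $G_K$ has a unique $D_K$-valued strong solution from every random initial value in $D_K$. Let $Y^K$ be the one started from $Y_0$, where $K>Y_0(\infty)$.

Let $Y$ be any solution of \eqref{spde} from $Y_0$. Continue it after $T_K\wedge n$ by the strong solution for $G_K$. The result is a $D_K$-valued solution for $G_K$, so it equals $Y^K$. Letting $n\to\infty$, we get $Y=Y^K$ up to $T_K$. Since $Y_t(\infty)$ is continuous in $t$, we have $T_K\to\infty$, and pathwise uniqueness follows.

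The estimate and the comparison in (iii) hold for $G_K$ by Propositions \ref{contraction} and \ref{existence}. They follow for $G$ on letting $K\to\infty$.

\step3 Conversely, suppose that \eqref{spde} is pathwise unique. By (i) and (B), it is unique in law and its solution is adapted to $W$.

We first show that $Z=I$. Suppose that $c\in Z\setminus I$, so that $c>0$, and take $Y_0=c1_{[0,\infty)}$. The solution built in Step 1 has nonconstant total mass, by Proposition \ref{existence}. On the other hand, that proposition with $K=c$ gives a $D_c$-valued solution for the coefficient $G_c$. It also solves \eqref{spde}, because $G(c)=0$. Its total mass is a martingale that starts at its upper bound $c$, and so is constant. This contradicts uniqueness in law.

Hence $Z=I$, and \eqref{sde} is unique in law by (A). For every $c\ge0$, the total mass of the solution from $c1_{[0,\infty)}$ is a solution of \eqref{sde} from $c$ that is adapted to $W$. By the second part of (B), \eqref{sde} is pathwise unique.
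\end{proof}

Condition \eqref{holder} makes \eqref{sde} well-posed, so the theorem contains \cite[Theorem 2.3]{WYZ}. Here is an explicit criterion that allows jumps.

\begin{corollary}\label{criterion}
Assume \eqref{standing} and $I\subset Z$. Suppose that every point of $O$ has a neighbourhood on which
\[
|G(x)-G(y)|^2\le|F(x)-F(y)|,\qquad (G(x),G(y))_\HH\ge\ep,
\]
for some bounded nondecreasing function $F$ and some $\ep>0$. Then \eqref{spde} is well-posed.
\end{corollary}

\begin{proof}
We verify pathwise uniqueness for \eqref{sde} by Le Gall's argument \cite{LG83}. Solutions are absorbed in $I$. So it suffices to consider two solutions $\xi,\xi'$ that start at the same point of $O$, up to a bounded stopping time before which both stay in such a neighbourhood.

Put $M=\xi-\xi'$ and $\xi^u=\xi'+uM$ for $u\in[0,1]$. Then $d\langle\xi^u\rangle_t\ge\ep\,dt$. In particular, $\xi$ and $\xi'$ spend no time at the jumps of $F$. By Fatou's lemma and (C),
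\[
\EE\int1_{\{M_t\ne0\}}\frac{d\langle M\rangle_t}{|M_t|}\le\liminf_{\delta\to0}\int_0^1\EE\int(F^\delta)'(\xi^u_t)\,dt\,du<\infty .
\]
By the occupation formula, the local time of $M$ at zero vanishes. Tanaka's formula then gives $M=0$.
\end{proof}

\begin{remark}
Let the noise be a single Brownian motion. The corollary applies to $G(y)=y^\alpha1_{\{y>0\}}$ for every $\alpha\ge0$. It also applies to every $G$ satisfying \eqref{standing} that, on compact subsets of $(0,\infty)$, has bounded variation and is bounded below by a positive constant.

For $G(y)=y^+|y-1|^\alpha$ with $\alpha>0$, equation \eqref{spde} is well-posed if and only if $\alpha\ge1/2$. Indeed, the corollary applies when $\alpha\ge1/2$, whereas $1\in Z\setminus I$ when $\alpha<1/2$. So the exponent in \eqref{holder} cannot be lowered, although the condition itself is far from necessary.
\end{remark}

\section{Interacting super-Brownian motions}

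Let $\sigma\ge0$ be a Borel function on $[0,\infty)$. Let $X$ be a continuous process with values in the finite measures on $\R$, and let $Y$ be its distribution function. We consider the following martingale problem: for every $f\in C_b^2(\R)$,
\begin{equation}\label{mp}
M_t(f)=X_t(f)-X_0(f)-\frac12\int_0^tX_s(f'')\,ds
\end{equation}
is a continuous local martingale with
\begin{equation}\label{qv1}
\langle M(f)\rangle_t=\int_0^tds\int_0^{X_s(1)}\sigma(u)f(Q_s(u))^2\,du .
\end{equation}
When $X_s$ has no atoms, the inner integral equals $\int\sigma(X_s(-\infty,x])f(x)^2X_s(dx)$, which is the form used in \cite{WYZ}. There $\sigma$ is assumed to be locally bounded and positive almost everywhere.

\begin{theorem}\label{sbm}
If $\int_0^y\sigma(u)du<\infty$ for all $y$, then for every finite initial measure the martingale problem \eqref{mp}--\eqref{qv1} has a solution, and this solution is unique in law. Almost surely, it has no atoms at any positive time.
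\end{theorem}

\begin{proof}
Take $E=(0,\infty)$ with Lebesgue measure and $G(u,y)=1_{\{u\le y\}}\sqrt{\sigma(u)}$. Then $a(y)=\int_0^{y^+}\sigma(u)du$, and
\[
|G(x)-G(y)|^2=|a(x)-a(y)|,\qquad(G(x),G(y))_\HH=a(x\wedge y).
\]
Since $a$ is continuous and nondecreasing, $I=Z$. By Corollary \ref{criterion}, equation \eqref{spde} is well-posed.

For $f\in C_c^\infty(\R)$, put $\bar f(x)=\int_x^\infty f$. Then $\pair{Y}{f}=X(\bar f)$, and for almost every $u$,
\[
\pair{G(u,Y)}{f}=\sqrt{\sigma(u)}\,\bar f(Q(u))\,1_{\{u<X(1)\}}.
\]
So the solution of \eqref{spde}, together with the equation for its total mass, satisfies \eqref{mp}--\eqref{qv1} for all test functions whose derivative lies in $C_c^\infty(\R)$. Bounded pointwise approximation extends this to $C_b^2(\R)$.

Conversely, for any solution of the martingale problem, the local martingales $M(\bar f)$ have covariations $\int_0^t(\pair{G(Y_s)}{f_1},\pair{G(Y_s)}{f_2})_\HH\,ds$. By the representation theorem for cylindrical local martingales \cite{O05}, they equal $\int_0^t\pair{G(Y_s)}{f}dW_s$ for a white noise $W$ on an extension of the probability space. Thus $Y$ solves \eqref{spde}, and its law is unique by (B). The absence of atoms follows from Theorem \ref{main}(i).
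\end{proof}

\section{Interacting Fleming--Viot processes}

Let $\gamma\ge0$ be integrable on the triangle $E=\{(u,v):0<u<v<1\}$, and let $\pi$ be Lebesgue measure on $E$. We look for a continuous probability-measure-valued process $X$ for which \eqref{mp} is a martingale with
\begin{equation}\label{qv2}
\langle M(f)\rangle_t=\int_0^tds\iint_E\gamma(u,v)\big[f(Q_s(v))-f(Q_s(u))\big]^2du\,dv .
\end{equation}
Up to the normalization of $\gamma$, this is the model studied in \cite{WYZ} for bounded $\gamma$. The corresponding coefficient is
\[
G(u,v,y)=1_{\{u\le y\le v\}}\sqrt{\gamma(u,v)},\qquad a(y)=\int_0^y\!\!\int_y^1\gamma(u,v)\,dv\,du\quad(0\le y\le1).
\]

\begin{theorem}\label{fv}
For this coefficient, \eqref{spde} is well-posed if and only if $1/a$ is nonintegrable near every zero of $a$ in $(0,1)$. In that case the martingale problem \eqref{mp}, \eqref{qv2} has a solution, unique in law, for every initial probability measure. The condition holds in particular if $\gamma$ is bounded or positive almost everywhere.
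\end{theorem}

\begin{proof}
We have $|G(x)-G(y)|^2\le|F(x)-F(y)|$ for the continuous nondecreasing function
\[
F(y)=\iint_E(1_{\{u\le y\}}+1_{\{v\le y\}})\gamma(u,v)\,du\,dv .
\]
So $G$ is continuous and $I\subset Z$. The stated condition says that $I=Z$, and it is necessary by Step 3 of the proof of Theorem \ref{main}. If it holds, then $a>0$ on $O$, and Corollary \ref{criterion} applies by continuity of $G$.

Since $1\in I$, a total mass that starts at $1$ remains equal to $1$. For almost every $(u,v)$,
\[
\pair{G(u,v,Y)}{f}=\sqrt{\gamma(u,v)}\,\big[\bar f(Q(u))-\bar f(Q(v))\big].
\]
The passage to the martingale problem is now the same as in Theorem \ref{sbm}. Finally, $a$ is Lipschitz when $\gamma$ is bounded, and $a$ has no zeros in $(0,1)$ when $\gamma>0$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C99} Carrillo, J. (1999): Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} \textbf{147}, 269--361.

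\bibitem{Ch02} Cherny, A. S. (2002): On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.} \textbf{46}, 406--419.

\bibitem{DL12} Dawson, D. A. and Li, Z. (2012): Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} \textbf{40}, 813--857.

\bibitem{ES85} Engelbert, H. J. and Schmidt, W. (1985): On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{68}, 287--314.

\bibitem{GK96} Gy\"ongy, I. and Krylov, N. (1996): Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} \textbf{105}, 143--158.

\bibitem{HLY14} He, H., Li, Z. and Yang, X. (2014): Stochastic equations of super-L\'evy processes with general branching mechanism. \emph{Stochastic Process. Appl.} \textbf{124}, 1519--1565.

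\bibitem{JXY23} Ji, L., Xiong, J. and Yang, X. (2023): Well-posedness of the martingale problem for super-Brownian motion with interactive branching. arXiv:2303.05832.

\bibitem{KaS} Karatzas, I. and Shreve, S. E. (1991): \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York.

\bibitem{KS88} Konno, N. and Shiga, T. (1988): Stochastic partial differential equations for some measure-valued diffusions. \emph{Probab. Theory Related Fields} \textbf{79}, 201--225.

\bibitem{K70} Kruzhkov, S. N. (1970): First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} \textbf{10}, 217--243.

\bibitem{Kr80} Krylov, N. V. (1980): \emph{Controlled Diffusion Processes}. Springer, New York.

\bibitem{Ku14} Kurtz, T. G. (2014): Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.} \textbf{19}, no. 58.

\bibitem{LG83} Le Gall, J.-F. (1983): Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. \textbf{986}, 15--31.

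\bibitem{LS26} Li, P.-S. and Sun, Z. (2026): Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion. arXiv:2612.17220.

\bibitem{LXY26} Li, P.-S., Xiong, J. and Yang, X. (2026): Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient. arXiv:2611.26544.

\bibitem{MMP14} Mueller, C., Mytnik, L. and Perkins, E. (2014): Nonuniqueness for a parabolic SPDE with $\frac34-\varepsilon$-H\"older diffusion coefficients. \emph{Ann. Probab.} \textbf{42}, 2032--2112.

\bibitem{MP11} Mytnik, L. and Perkins, E. (2011): Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case. \emph{Probab. Theory Related Fields} \textbf{149}, 1--96.

\bibitem{MX15} Mytnik, L. and Xiong, J. (2015): Well-posedness of the martingale problem for superprocess with interaction. \emph{Illinois J. Math.} \textbf{59}, 485--497.

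\bibitem{N72} Nakao, S. (1972): On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. \emph{Osaka J. Math.} \textbf{9}, 513--518.

\bibitem{O05} Ondrej\'at, M. (2005): Brownian representations of cylindrical local martingales, martingale problem and strong Markov property of weak solutions of SPDEs in Banach spaces. \emph{Czechoslovak Math. J.} \textbf{55}, 1003--1039.

\bibitem{Reh} Rehmeier, M. (2018): On Cherny's results in infinite dimensions: a theorem dual to Yamada--Watanabe. arXiv:1812.02607.

\bibitem{Rei89} Reimers, M. (1989): One dimensional stochastic partial differential equations and the branching measure diffusion. \emph{Probab. Theory Related Fields} \textbf{81}, 319--340.

\bibitem{WYZ} Wang, L., Yang, X. and Zhou, X. (2016): A distribution-function-valued SPDE and its applications. arXiv:1603.05872.

\bibitem{X13} Xiong, J. (2013): Super-Brownian motion as the unique strong solution to an SPDE. \emph{Ann. Probab.} \textbf{41}, 1030--1054.

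\bibitem{XY20} Xiong, J. and Yang, X. (2020): SPDEs with non-Lipschitz coefficients and nonhomogeneous boundary conditions. arXiv:2006.01009.

\bibitem{YW71} Yamada, T. and Watanabe, S. (1971): On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} \textbf{11}, 155--167.

\end{thebibliography}
\end{document}
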